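# The Price of Immediate Dispatch in and beyond the Non-Degenerate Slowdown Regime

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $k$ parallel servers with Poisson arrivals, where each job is assigned to a server on arrival and never moved. Gupta and Walton showed that, for exponential job sizes hidden from the dispatcher, this restriction costs up to 14% in the Non-Degenerate Slowdown regime. We analyse its cost when sizes are known and have any distribution with finite mean. Our benchmark is the best schedule that may move jobs and see the future.

We prove that the cost is at most a universal constant factor, for every number of servers, load and size distribution. We also prove that it vanishes as $k\to\infty$, uniformly over size distributions and over all loads with $1-\rho\ge\exp(-k^{1/100})$. In this range the optimal mean response time is asymptotically the mean job size plus the mean response time of one SRPT server of speed $k$.

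**Keywords:** Load balancing, Non-Degenerate Slowdown, size-aware dispatching, SRPT, $M/G/k$

## 1. Introduction

We consider parallel servers behind a dispatcher that must commit each job to a server when it arrives. This constraint can leave one server idle while work waits at another. We ask how much delay it costs.

Gupta and Walton (2019) posed this question and answered it in one setting. Job sizes are exponential and hidden, and the number of servers $k$ grows while the number of spare servers stays fixed. This is the *Non-Degenerate Slowdown* regime (NDS) of Atar (2012). They found that Join-the-Shortest-Queue (JSQ) is up to 14% slower than a central queue. General job sizes and workload-aware dispatchers were left open.

We treat the two together. Sizes are known on arrival, their distribution is arbitrary, and servers may preempt. The benchmark is then the optimal $M/G/k$ schedule, which is not known explicitly. The *price of immediate dispatch* is the ratio of the best mean response time under dispatching to that of this benchmark. The best general bound that we know in the literature has order $\min\{k,\,1+\log\frac1{1-\rho}\}$, which diverges in NDS.

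Our contributions are as follows.

1. *The price is bounded by a universal constant.* The constant does not depend on the number of servers, the load or the size distribution. No such bound holds for adversarial arrivals.
2. *The price tends to one with many servers.* The convergence is uniform over size distributions. It covers the mean field, Halfin–Whitt and NDS regimes, and every polynomial scaling of the load.
3. *The optimal delay is identified.* We find it up to a constant factor in general, and to first order in the many-server regimes above. In NDS it has a closed form.

### 1.1. Outline

Section 2 gives the model and Section 3 reviews earlier work. Section 4 states the main theorems and explains the idea behind them. Section 5 draws their consequences, and Section 6 lists what remains open. The proofs are in the appendices.

## 2. Parallel Server Model

There are $k$ servers of unit speed. Jobs arrive as a Poisson process of rate $\lambda$. Their sizes are independent copies of a positive random variable $S$ with finite mean. We write
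$$\rho=\frac{\lambda\mathbb E S}{k}<1,\qquad \alpha=k(1-\rho),\qquad L=\log\frac1{1-\rho}.$$
The system starts empty, and $N(t)$ is the number of jobs present at time $t$. The cost of a policy is its *mean number of jobs*,
$$\limsup_{t\to\infty}\frac1t\int_0^t\mathbb E N(u)\,du .$$
By Little's law, dividing by $\lambda$ gives the mean response time. Dividing by $k\rho$ gives the *slowdown*, the mean response time in units of $\mathbb ES$.

### 2.1. Policies

**Dispatch policies** assign each job irrevocably on arrival. They may use its size, the past, independent randomization, $\lambda$ and the law of $S$. Each server schedules its own jobs preemptively. The infimum of the cost is $N_D$.

**Central policies** may use any schedule that serves each job at rate at most $1$ and all jobs at total rate at most $k$. They may know the future. The infimum of the cost is $N_C$.

**The pooled queue** is a single server of speed $k$ using Shortest-Remaining-Processing-Time (SRPT). Its cost is $N^*$.

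On one server, SRPT minimizes the number of jobs at all times, for every input (Schrage 1968). Also, every job stays for at least its size. Hence
$$N_D\ge N_C\ge\max\{k\rho,N^*\}. \tag{1}$$

### 2.2. Asymptotic regimes

In NDS, $\alpha$ is fixed as $k\to\infty$. In the Halfin–Whitt regime $\alpha$ has order $\sqrt k$, and in the mean field regime it has order $k$. In each of these, and whenever $1-\rho$ is a power of $k$, we have $L=O(\log k)$.

## 3. Literature Review

**Non-Degenerate Slowdown.** Atar and Gurvich (2014) study scheduling in NDS with central buffers. You (2026) proves the stationary limits for JSQ and its low-information variants that Gupta and Walton (2019) proposed. These works do not use individual job sizes.

**Size-aware dispatching.** Avrahami and Azar (2007) balance the work of each size class separately across the servers. Their rule has a logarithmic competitive ratio for adversarial input, and logarithmic loss is unavoidable even with migration (Leonardi and Raz 2007). Down and Wu (2006) study a related stochastic rule.

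The closest work to ours is Grosof, Scully and Harchol-Balter (2019), who develop class balancing into *guardrails*. Summing their bound over job sizes gives $N_D\le(1+\varepsilon)N^*+O_\varepsilon(kL)$. This yields heavy-traffic optimality for fixed $k$ under a tail condition. Xie, Grosof and Scully (2024) treat first-come first-served (FCFS) servers, also in heavy traffic with $k$ fixed.

**Central scheduling.** The upper bounds of Grosof, Scully and Harchol-Balter (2018) and Scully, Grosof and Harchol-Balter (2020) also carry an additive term of order $kL$. Wang and Grosof (2025) improve the lower bound (1). Grosof and Hurtado-Lange (2025) show that multiserver SRPT is not optimal.

**Methods.** Our guarded pools use the rule of Avrahami and Azar, and Lemma 3 adapts the tagged-job analysis of the guardrails paper. Holding work in reserve to prevent idleness is the safety-stock idea of Bell and Williams (2001). Sending jobs to servers that request them is the idea of Lu et al. (2011). Customers whose patience is proportional to their size appear in Yu and Perry (2020). Our lower bound combines the mean busy time inequality (Goemans 1997) with work decomposition (Boxma and Groenendijk 1987).

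## 4. The Price of Immediate Dispatch

The first theorem holds for every system.

**Theorem 1 (All systems).** *For each $\varepsilon>0$ there is a constant $C_\varepsilon$ such that, for every $k$, every $\rho<1$ and every size distribution,*
$$N_D\le(1+\varepsilon)N^*+C_\varepsilon\,k\rho .$$
*Consequently $N_D\le C\,N_C$ for a universal constant $C$.*

Thus dispatching matches the pooled queue up to a factor $1+\varepsilon$ and a bounded number of mean service times. The second theorem is sharp to first order.

**Theorem 2 (Many servers).** *For each $\varepsilon>0$ there is $k_\varepsilon$ such that, for every $k\ge k_\varepsilon$, every load with $1-\rho\ge\exp(-k^{1/100})$ and every size distribution,*
$$(1-\varepsilon)(k\rho+N^*)\le N_C\le N_D\le(1+\varepsilon)(k\rho+N^*).$$

### 4.1. Heuristic derivation

Sort the jobs by size and cut them into about $L$ groups, each using half the capacity left by smaller jobs. Spreading every group over all servers keeps order $k$ jobs per group in the system. This is the source of the term $kL$.

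To avoid it, we confine the large jobs to a small pool of servers. The spare capacity must then appear in that pool. So the other servers must almost never idle, although they hold only about one job each.

We achieve this by slightly overloading those servers and letting a job join them only if its wait is at most its own size. If one of them is idle now, then no job that an infinite-server queue would still hold was rejected. Idleness therefore requires an exponentially unlikely Poisson deviation, whatever the size distribution. The rejected jobs go to the small pool. A refinement of this rule removes nearly all of the waiting and gives Theorem 2.

When $\alpha$ is exponentially small, even this idleness is too large. We then keep reserves of much larger jobs at low priority to absorb it, and place the very largest jobs on one server. Sufficiently large jobs must exist, since otherwise $N^*$ would be large enough to pay for the simpler policy.

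## 5. Comparison of Dispatching with Central Scheduling

We use the theorems to answer three questions.

**Q1.** When is immediate dispatch asymptotically free?

**Q2.** What is the best possible slowdown in NDS?

**Q3.** How heavily can a system be loaded before its slowdown diverges?

**A1.** It is free in the following cases.

**Corollary 1.** *Along any sequence of systems, $N_D/N_C\to1$ if either (a) $k\to\infty$ and $L\le k^{1/100}$, or (b) the optimal slowdown $N_C/(k\rho)$ diverges. For a fixed size distribution with $\mathbb ES^p<\infty$ for some $p>2$, we have $N_D/N_C\to1$ as $k\to\infty$, uniformly over all $\rho<1$.*

**A2.** The optimal slowdown in NDS depends on the essential supremum $S_{\max}$ of $S$.

**Corollary 2.** *Fix $\alpha$ and the size distribution, and let $k\to\infty$. Then $N_D/(k\rho)$ and $N_C/(k\rho)$ both converge to*
$$1+\frac{\mathbb ES^2}{2\alpha\,S_{\max}\,\mathbb ES},$$
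*where the fraction is read as $0$ if $S$ is unbounded.*

For exponential sizes, the limit for a central queue with hidden sizes is $1+1/\alpha$, and JSQ is up to 14% worse. With known sizes, a dispatcher attains the limit $1$.

**A3.** By Theorem 1 and (1), the optimal slowdown is within a universal factor of $1+N^*/(k\rho)$, with or without migration. For example, take Pareto sizes with tail index in $(1,2)$. The function $b$ in Lemma 1 is then bounded, so $N^*$ has order $L$. The optimal slowdown stays bounded exactly when $L=O(k)$, that is, down to exponentially small spare capacity.

## 6. Conclusion

With known job sizes, immediate dispatch costs at most a constant factor, and it costs nothing to first order in the standard many-server regimes.

Our constants are large, and our policies are built for the proof. They use preemption and know the arrival law. A simple rule with the same guarantees would be valuable. When $L>k^{1/100}$ and the optimal slowdown is bounded, we show only that the price is bounded. Its limit there, and the best universal constant, remain open.

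## Appendix A. Proof of Theorems 1 and 2

### A.1. Additional notation

Fix $\varepsilon\le1/10$ with $1/\varepsilon$ an integer, and put
$$X=k+N^*,\qquad \Lambda=\log X .$$
In Sections A.3–A.7 we assume that $X$ exceeds a threshold $X_0(\varepsilon)$. The letter $C$ denotes an absolute constant, and $f\lesssim g$ means $f\le C_\varepsilon g$.

We use the $L^2$ norm and the norm $\|Z\|_\psi=\inf\{\beta>0:\mathbb Ee^{|Z|/\beta}\le2\}$. For a nonnegative function $Y$ of time intervals, its *burst* at drift $\delta$ is
$$Y^\delta(t)=\sup\{Y(I)-\delta|I|:\ t\in I\}.$$

**Labels.** Let $s:(\alpha,k)\to(0,\infty)$ be a nonincreasing function that carries Lebesgue measure to $\lambda x\,\mathbb P(S\in dx)$. Randomizing within atoms, give each job a label $z$ so that its size is $s(z)$ and the pairs (arrival time, label) are Poisson with intensity $dt\,dz/s(z)$.

Small jobs have high labels. A set of labels brings work at a rate equal to its measure, which we call its *load*. In particular, the labels above $y$ leave spare capacity $y$.

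Let $A_y(I)$ be the work with labels above $y$ arriving in $I$, and let $\bar A_y(I)=A_y(I)-(k-y)|I|$. Let $W_y(t)$ be the remaining work with labels above $y$. Define $y(r)$ so that the jobs of size at most $r$ are those with labels above $y(r)$. Put
$$V(y)=\int_y^ks(z)\,dz,\quad U(y)=\frac{V(y)}{2y},\quad b(y)=\frac{V(y)}{y\,s(y)},\quad F=\int_\alpha^k\frac{b(z)+1}{2z}\,dz .$$
By the Pollaczek–Khinchine formula, $U(y)$ is the mean stationary workload of a server of speed $k$ fed by the labels above $y$.

**Lemma 1.** *We have $F\le N^*\le F+L/2$, $L\le2N^*$ and $b(y)\le2N^*$. For $\alpha<y'\le y/2$,*
$$s(y')\ge s(y)\,\frac{y}{4Xy'} .\tag{2}$$

*Proof.* If job $j$ has size $S_j$ and remaining size $x_j$, then
$$N(t)\ge\sum_j\frac{x_j}{S_j}=\int_0^\infty W_{y(r)}(t)\,\frac{dr}{r^2}.\tag{3}$$
With total speed at most $k$, we have $\liminf_t\mathbb EW_y(t)\ge U(y)$. Since $-U'(z)=s(z)(b(z)+1)/(2z)$, Fubini's theorem gives $\int U(y(r))r^{-2}dr=F$. Hence $N^*\ge F\ge L/2$. Similarly, $N(t)\ge W_y(t)/s(y)$ gives $b(y)\le2N^*$.

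Under preemptive priority by label, a job with label $z$ has mean response time $(s(z)+U(z))/z$. Integrating against $dz/s(z)$ gives $F+L/2$, which therefore bounds $N^*$.

Finally, $ys(y)/2\le V(y')\le2Xy's(y')$, which is (2). ∎

### A.2. Outline of the proof

The theorems follow from three propositions.

**Proposition 1.** *If $X\ge X_0(\varepsilon)$ and $L\le X^{0.01}$, then $N_D\le(1+C\varepsilon)(k\rho+N^*)+C_\varepsilon X^{0.96}$.*

**Proposition 2.** *If $X\ge X_0(\varepsilon)$ and $L>X^{0.01}$, then $N_D\le(1+C\varepsilon)N^*+8k+C_\varepsilon X/\Lambda$.*

**Proposition 3.** *For every system, $N_C\ge k\rho+N^*-C\sqrt k\,(1+L)^{5/2}$.*

The upper bounds use two components, *banks* and *guarded pools*. We allow a server to divide its capacity between components, but each job stays on one server. The dispatcher simulates this system to make its assignments. The real servers can then run SRPT, which only reduces the number of jobs.

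The dispatcher also samples a fictitious arrival history on negative times, so that some components are already running at time $0$. Work left from this history is treated as real work.

To count jobs we often add one job to the arrival process at time $t$ and bound its mean response time uniformly in $t$. By the Mecke formula, integrating this bound against $dz/s(z)$ bounds the mean number of such jobs.

### A.3. Banks

A *bank* consists of $n$ FCFS queues, called *slots*. Slot $j$ receives capacity $C_j(I)$ during $I$, always at a rate of at least some $\kappa_0>0$. The bank is offered Poisson jobs of load $\ell$ and size at most $r$. A job of size $x$ joins a slot of least backlog if that backlog is at most $x$. Otherwise it is rejected.

On negative times each slot works at rate $\kappa_0$. A long gap between arrivals empties the bank, so its state at time $0$ is well defined. If the rates stay constant, the bank is stationary.

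**Lemma 2.**

*(a) Each backlog is at most $2r$. The mean number of jobs is at most $2/\kappa_0$ times the long-run mean rate of the total capacity.*

*(b) Suppose that $C_i(t-u,t-u')+C_j(t-u',t)\le\varphi(u)$ for all $i,j$ and $0\le u'\le u\le R$. If a slot is empty at time $t$, then fewer than $n$ jobs arrive at times $t-u$, $0<u\le R$, with size exceeding $\varphi(u)$.*

*(c) Let $\varphi(u)=\varphi_0+\varphi_1u$ and $R\ge r/\varphi_1$. The number of jobs in (b) is Poisson. Its mean is $\ell/\varphi_1$ if $\varphi_0=0$, and at least $\ell/(2\varphi_1)$ if all sizes are at least $2\varphi_0$.*

*Proof.* An admitted job of size $x$ leaves its slot with backlog at most $2x$, so it stays at most $2x/\kappa_0$. The long-run rate of admitted work is at most that of the capacity. This gives (a).

For (b), let slot $j$ be empty at time $t$. Its backlog at time $t-u$ is at most $C_j(t-u,t)\le\varphi(u)$. So a job of size $x>\varphi(u)$ arriving then is admitted, say to slot $i$. At any later time $t-u'$, the backlog of slot $i$ is at least
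$$x-C_i(t-u,t-u')>C_j(t-u',t),$$
which is at least the backlog of slot $j$. Thus $i\ne j$, and slot $i$ receives no further job up to time $t$. The jobs in question therefore occupy distinct slots other than $j$.

For (c), a job of size $x$ is counted when $u<(x-\varphi_0)/\varphi_1$. Integrate this length against the arrival rate. ∎

### A.4. Guarded pools

Divide the labels into *classes* according to the size ranges $((1+\varepsilon)^{i-1},(1+\varepsilon)^i]$. Cut these further at the thresholds introduced below, of which there are at most six. A class is a label interval $J=(y,y']$. Write $r_J=(1+\varepsilon)^i$ for its size bound. Its arrival rate satisfies
$$\lambda_J\le(1+\varepsilon)(y'-y)/r_J.$$

A *guarded pool* has $M$ servers, with speeds within a factor $2$ of each other and total speed $c$. It starts empty. A job of class $J$ goes to the server for which the class-$J$ work received so far, divided by speed, is least. Each server gives preemptive priority to classes with higher labels, and uses FCFS within a class.

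These normalized totals never differ by more than $r_J$ divided by the least speed. The bounds $r_J$ are geometric. Summing over $J$ and all higher classes therefore gives the following *balance property*. In any interval, the time a server needs for the work it receives from these classes is within $CMr_J/(\varepsilon c)$ of the pool's input from these classes divided by $c$.

**Lemma 3.** *Add a job of class $J=(y,y']$ at time $t$. Let $\bar A$ and $\bar A'$ be independent centred compound Poisson processes, with jumps at most $r_J$ and variance rates at most $V$. Let $0<d\le d'$, and let $Z\ge0$ be any random variable. Suppose that for all $u$:*

- *the pool's input with labels above $y$ in $(t-u,t)$ is at most $(c-d)u+\bar A(u)+Z$;*
- *its input with labels above $y'$ in $(t,t+u]$ is at most $(c-d')u+\bar A'(u)+Z$.*

*If the job enters the pool, its response time is at most a random variable $T$ with*
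$$\|T\|_2\lesssim\frac{V/d+Mr_J+\|Z\|_2}{d'},\qquad \mathbb ET\le(1+C\varepsilon)\frac{V}{2dd'}+C_\varepsilon\frac{Mr_J+\|Z\|_2}{d'} .$$

*Proof.* Put $W=\sup_u(\bar A(u)-du)$ and $Z'=2Z+CMr_J/\varepsilon$. Let $\Theta(x)$ be the first time that $d'u-\bar A'(u)$ reaches $x$.

Consider the last time before $t$ at which the job's server held no work with labels above $y$. From then until the job leaves, the server works only on the job itself and on its share of the two inputs in the statement. By the balance property, $d'u-\bar A'(u)<W+Z'$ as long as the job is present at time $t+u$. So we may take $T=\Theta(W+Z')$.

With $W'=\sup_u(\bar A'(u)-d'u/2)$, we have $\Theta(x)\le2(x+W')/d'$. Lemma 11 then gives
$$\|T\|_2\le C(V/d+r_J+\|Z'\|_2)/d'.$$
The passage has no overshoot, so Wald's identity gives $\mathbb E\Theta(x)=x/d'$. Take $x_0=\|Z'\|_2/\varepsilon$. Since $W$ is independent of $\Theta$,
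$$\mathbb ET\le\mathbb E\Theta(W+x_0)+\mathbb P(Z'>x_0)^{1/2}\|T\|_2\le\frac{V/(2d)+x_0}{d'}+\varepsilon\|T\|_2 .\qquad∎$$

**Lemma 4.** *Let $y_*$ be a class boundary or $\alpha$. Under any schedule of total speed at most $k$, the mean number of jobs with labels above $y_*$ is at least*
$$\frac1{1+\varepsilon}\sum_{J=(y,y']\text{ above }y_*}\lambda_J\frac{V(y)}{2yy'} .$$

*Proof.* As $V(y')\le V(y)$, we have $V(y)(y'-y)/(2yy')\le U(y)-U(y')$. So the expression is at most
$$\sum_J\frac{U(y)-U(y')}{r_J}\le\int_0^\infty U(\max\{y(r),y_*\})\,\frac{dr}{r^2}.$$
Now apply (3) to the jobs with labels above $y_*$. ∎

### A.5. Sections and the main pool

Set
$$\eta=X^{-0.1},\quad\ell_0=X^{0.8},\quad m=X^{0.95},\quad G=\left\lfloor\frac{(k-\alpha-m)^+}{\ell_0}\right\rfloor\le X^{0.2},\quad z_0=k-G\ell_0 .$$
Cut $(z_0,k)$ into $G$ consecutive intervals of load $\ell_0$, called *sections*. Each section has its own servers.

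**Lemma 5.** *Let $r$ bound the sizes in a section. There are two admission rules for it: a* plain *rule, for any server speed $v\in[1-1/X,1]$, and a* lean *rule, for $v=1$. Each is stationary and depends only on the section's jobs and independent randomization. Each uses $n$ servers, where $\ell_0-3X^{0.7}\le n\le\ell_0$, and the following hold.*

*(a) Every server has backlog at most $2r$.*

*(b) The unused capacity has mean rate at most $1$. For $\delta\ge\exp(-X^{0.02})$, its burst has $L^2$ norm at most $r/X$.*

*(c) Under the plain rule the mean number of jobs is at most $2n$. Capacity is unused at time $t$ only on an event of probability at most $\exp(-X^{0.5}/2)$ that is determined by the arrivals in $(t-r,t)$.*

*(d) Under the lean rule the mean number of jobs is at most $(1+2\varepsilon)n+4X^{0.7}$.*

*Proof.* Suppose that jobs of load $\ell\ge X^{0.7}$ are offered to a bank of $\lfloor(1-\eta)\ell\rfloor$ servers. Apply Lemma 2 with $\varphi(u)=u$ and $R=r$. A server is idle only if a Poisson variable of mean $\ell$ is below $(1-\eta)\ell$. This has probability at most $\exp(-X^{0.5}/2)$. By Lemma 12(b), the burst at drift $\exp(-X^{0.02})/X$ has $L^2$ norm at most $r/X^2$.

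The plain rule is one such bank for the whole section. This proves (a)–(c) for it.

For the lean rule, split the section into dyadic size ranges $(a,2a]$. Call a range *heavy* if its load is at least $X^{0.7}$, and *light* otherwise.

*Light ranges.* If their total load is below $X^{0.7}$, reject all their jobs. Otherwise give them one bank as above. When its least backlog is $x$, an admitted job waits for time $x$ and has size at least $x$. Summing over light ranges, such jobs arrive at rate at most $4X^{0.7}/x$. So at most $4X^{0.7}$ jobs wait on average.

*Heavy ranges.* Give a heavy range $(a,2a]$, with load $\ell$ and mean size $\mu$, its own $n'=\lfloor(1-\eta)\ell\rfloor$ servers. Divide time into epochs of length $R=a\lceil\exp(X^{0.1})\rceil$, with a uniformly random offset. Divide each epoch into steps of length $\theta=\varepsilon a$.

An epoch starts with empty servers. Each first commits to idle for time $\theta+\xi$, where the variables $\xi$ are independent and have the stationary excess law of the range's sizes. A server is *due* in the step in which its current commitment ends. The rule in each step is as follows.

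- Arriving jobs are assigned, one each and regardless of size, to the servers due in the next step.
- Further arrivals are rejected.
- A due server that receives no job commits to idle for an independent time with the range's size law. We call this a *shortfall*.

Nothing is assigned in the last $3a$ time units, so the servers are empty when the epoch ends. Since $a\ge2\theta$, the servers due in the next step are known in time.

Every new commitment has a fresh independent length. So the commitment ends form $n'$ independent stationary renewal processes. The number of servers due in a step is therefore binomial, with mean $n'\theta/\mu$. The number of arrivals in a step is Poisson, with mean $\ell\theta/\mu$.

By Chernoff bounds, a step has a shortfall with probability at most $2\exp(-\varepsilon\eta^2\ell/C)$. Hence an epoch has one with probability at most $\exp(-X^{0.4})$. Given the offset, epochs are independent.

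Capacity is unused only in epochs with a shortfall, or within $3a$ of an epoch boundary. Let $\delta'=\exp(-X^{0.02})/X$. By Lemma 12(b), the first part has burst at drift $\delta'$ of $L^2$ norm at most $r/X^2$.

The second part loses at most $6n'a$ per boundary. Its burst is at most $6n'a$, and is zero unless $t$ is within $15n'a/\delta'$ of a boundary. This has probability at most $30n'a/(\delta'R)$, so the $L^2$ norm is again at most $r/X^2$. Each admitted job waits at most $2\theta$, which is at most $2\varepsilon$ times its size.

There are at most $X^{0.1}$ heavy ranges. Summing over them and the light bank gives the bounds on $n$, and (a), (b) and (d). ∎

The next lemma shows that the sections take in work at an almost constant rate.

**Lemma 6.** *Consider the sections lying entirely above a label $y$. Let $v_y$ be their total speed, and let $r$ bound their sizes. Let $\exp(-X^{0.015})\le\delta\le1$ and $t\ge0$. There is $Z\ge0$, determined by these sections, with $\|Z\|_2\le mr$, such that they admit at least $(v_y-\delta)|I|-Z$ work in every interval $I$ with endpoint $t$.*

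*Proof.* The admitted work equals $v_y|I|$, minus the unused capacity, plus the increment of the total backlog $K$. By Lemma 5(b) with drift $\delta/(2G)$, the unused capacity is at most $\delta|I|/2$ plus a variable of $L^2$ norm at most $r$.

Since $0\le K\le2kr$, the remaining drift $\delta/2$ covers the increment of $K$ when $|I|\ge4kr/\delta$. For shorter intervals, note that $K(u)+ku$ is nondecreasing. So, up to an error $r$, it suffices to control $K$ on a grid of spacing $r/k$ with at most $Ck^2/\delta$ points.

At each point, $K$ is a sum of at most $X^{0.2}$ independent terms in $[0,2\ell_0r]$, and its mean does not depend on time. Hoeffding's inequality gives
$$\mathbb P(|K-\mathbb EK|>x)\le2\exp\!\big(-x^2/(2X^{1.8}r^2)\big).$$
The largest deviation on the grid therefore has $L^2$ norm at most $CX^{0.9}r\sqrt{\log(Ck^2/\delta)}\le X^{0.91}r$. ∎

The $M$ servers not used by sections form a guarded pool, the *main pool*. It receives the jobs rejected by the sections and an interval of labels just below $z_0$. We have
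$$z_0\le M\le z_0+3X^{0.9}\le\alpha+2m,$$
and $z_0\ge m$ if $G\ge1$.

**Lemma 7.** *Suppose that the main pool has speed $c\ge M-1$, and that the sections and the main pool have total speed $k-\chi$.*

*(a) The mean number of rejected section jobs in the main pool is $\lesssim X^{0.95}$.*

*(b) For a class $J=(y,y']$ of the main pool with $y'\le z_0$ and $y-\chi\ge\exp(-X^{0.01})$,*
$$\mathbb ET\le(1+C\varepsilon)\frac{V(y)}{2(y-\chi)(y'-\chi)}+C_\varepsilon\frac{(M+m)r_J}{y'-\chi}.$$

*Proof.* The pool's input above $y$ is at most $A_y$ minus the work admitted by the sections entirely above $y$. The same holds for $y'$. An added job in $J$ affects neither the past nor the sections above $y'$. So Lemma 6 supplies the variable $Z$ in Lemma 3, with $\|Z\|_2\le2mr_J$.

For (b), every section lies above $y'$. Use $\delta=\varepsilon\min\{1,y-\chi\}$, $d=(1-\varepsilon)(y-\chi)$ and $d'=(1-\varepsilon)(y'-\chi)$.

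For (a), let $J$ lie above $z_0$. At most one section straddles $y$, so $k-y-v_y\le4X^{0.9}$, and likewise for $y'$. With $\delta=1$ we may take $d=d'=z_0/2$. As $V(y)\le kr_J$ and $M\le2z_0$, we get $\|T\|_2\lesssim r_J$.

Let $p(z)$ be the probability that a job with label $z$ is rejected. Then $\int p(z)\,dz$ is the rate of rejected work, which is at most $4X^{0.9}$ by Lemma 5. Two uses of the Cauchy–Schwarz inequality bound the mean number of jobs by
$$C_\varepsilon\int_{z_0}^kp(z)^{1/2}dz\lesssim(kX^{0.9})^{1/2}\le X^{0.95}.\qquad∎$$

### A.6. Proof of Proposition 1

Use lean sections, and send all labels in $(\alpha,z_0]$ to the main pool. All speeds are $1$, so $\chi=0$. Also $\alpha\ge e^{-L}\ge\exp(-X^{0.01})$.

The sections use at most $k\rho$ servers, so they hold at most $(1+2\varepsilon)k\rho+4X^{0.9}$ jobs on average. Their rejected jobs contribute $\lesssim X^{0.95}$.

By Lemmas 7(b) and 4, and since $\sum_J(y'-y)/y'\le\log(z_0/\alpha)$, the other jobs contribute at most
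$$(1+C\varepsilon)N^*+C_\varepsilon(M+m)\log(z_0/\alpha).$$
If $\alpha\le m$, the last term is $\lesssim mL\le X^{0.96}$. If $\alpha>m$, it is $\lesssim\alpha\log(1+2m/\alpha)\lesssim m$. ∎

### A.7. Proof of Proposition 2

#### A.7.1. Construction

Now $\alpha\le X\exp(-X^{0.01})$. Put $B=X/\Lambda^5$. By Lemma 1, $\int b(z)\,dz/z\le2X$. Averaging over $\log h$, we find $h\in[e^{-2\Lambda^5},e^{-\Lambda^5}]$ such that
$$b(h)+b(w'/2)\le4B,\qquad\text{where } w=\varepsilon h,\quad w'=wX^{-6}.\tag{4}$$
Cut the classes at $z_0,h,w,w/2,w'$ and $w'/2$. Route jobs as follows.

| Labels | Group | Destination |
|---|---|---|
| $(z_0,k)$ | section | plain sections; main pool if rejected |
| $(w,z_0]$ | middle | main pool |
| $(w/2,w]$ | near | near bank; auxiliary server if rejected |
| $(w',w/2]$ | gap | auxiliary server |
| $(w'/2,w']$ | far | far bank; auxiliary server if rejected |
| $(\alpha,w'/2]$ | top | auxiliary server, at lowest priority |

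Let $a_0,\dots,a_4$ be the values of $s$ at $z_0,w,w/2,w',w'/2$, with $a_0=0$ if $G=0$. By (2),
$$ka_0\le a_1,\qquad a_3\ge X^5a_2/8.\tag{5}$$
If $w\le y<h$ and $r$ bounds the sizes above $y$, then (4) gives
$$V(y)\le V(h)+hr\lesssim wBr.\tag{6}$$

Define
$$\gamma=\frac w{100},\quad\kappa=wX^{-9},\quad\sigma=w-2\gamma-k\kappa,\quad\beta=\Lambda^2Ba_1,\quad\tau=\frac\beta\gamma,$$
$$q=\left\lceil\frac{64\beta}{Ma_1}\right\rceil,\quad n_1=Mq,\quad R_1=\frac{n_1a_2}\gamma,\quad R_2=\frac{a_4}\kappa .$$
Since $M\le3m\le B$, we have $64\Lambda^2B\le n_1\le65\Lambda^2B$. Also $\max\{a_0,\tau\}\le R_1\le R_2$.

Capacity is divided as follows.

1. Every server holds one slot of the *far bank* and reserves rate $\kappa$ for it.
2. Every main pool server holds $q$ slots of the *near bank* and reserves rate $\gamma/M$ for them.
3. One main pool server also reserves rate $\sigma$ for the *auxiliary server*, a guarded pool with one server.
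4. The remaining rates serve the sections and the main pool. Their total is $k-\chi$ with $\chi=w-\gamma$, and the main pool's speeds lie in $[1/2,1]$.
5. Time is cut into blocks of length $\tau$. In each block, each main pool server donates its first $4\beta/c$ units of idle time to its near slots. The near slots of a server share all capacity equally.
6. All other capacity left unused by the sections, the main pool or the near slots passes to the far slot on the same server. We call this capacity the *leak*.

Section A.7.3 specifies the order in which top jobs are served.

#### A.7.2. Idleness and backlog bounds

**Lemma 8.** *The leak has mean rate at most $\kappa$. On each interval $I$ it is at most a quantity $\Gamma(I)$, determined by the arrivals within distance $2R_1$ of $I$, with $\|\Gamma^\kappa(t)\|_\psi\lesssim n_1a_2$.*

*Proof.* We bound the three sources of leak using Lemma 12(a), each at drift $\kappa/3$. We let $\Gamma$ be the sum of the resulting block bounds.

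*Sections.* Use blocks of length $a_0$. The leak in a block is at most $k$ times the time for which one of the events in Lemma 5(c) holds. This bound is at most $ka_0\le a_1$, and its mean rate is at most $kG\exp(-X^{0.5}/2)\le\kappa/6$. Its burst has $\psi$-norm at most $Ca_1$.

*Near slots.* Since $c\ge M/2$, in an interval of length $u$ a near slot receives capacity at most
$$\frac{\gamma u}{n_1}+\Big(\frac u\tau+2\Big)\frac{8\beta}{n_1}\le\frac{9\gamma u}{n_1}+\frac{a_1}4.\tag{7}$$
Apply Lemma 2 with $\varphi(u)=a_1/2+9\gamma u/n_1$ and $R=R_1$. The Poisson mean is at least $n_1w/(36\gamma)\ge2n_1$. So a near slot is empty only on an event of probability at most $e^{-n_1/4}$, determined by the preceding $R_1$ time units.

In a block of length $R_1$, this leak is at most $k$ times the time for which the event holds. By (7) it is also at most $10n_1a_2$. The minimum of these bounds has mean rate at most $ke^{-n_1/4}\le\kappa/6$. Its burst has $\psi$-norm at most $Cn_1a_2$.

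*Main pool.* Consider the block of length $\tau$ starting at $t_l$, and put
$$H_l=\sup_{0\le u\le\tau}\big(-\bar A_w(t_l,t_l+u)-\gamma u\big).$$
A server's idle time in the block is at most the supremum, over $u$, of $u$ minus the time needed for the work it receives in $(t_l,t_l+u]$. In that interval the sections admit at most their capacity plus $2ka_0$. By the balance property, $c$ times the idle time is at most
$$\sup_{u\le\tau}\big(\gamma u-\bar A_w(t_l,t_l+u)\big)+2ka_0+CMa_1/\varepsilon\le3\beta+H_l .$$
So the pool leaks at most $(H_l-\beta)^+$ in the block. These bounds are independent.

By Lemma 11 and (6), $\mathbb P(H_l>x)\le e^{-x/\beta_0}$ with $\beta_0=C_\varepsilon Ba_1$. Therefore
$$\mathbb E\exp\frac{(H_l-\beta)^+}{2\beta_0}\le1+p,\qquad p=e^{-\Lambda^2/C_\varepsilon}.$$
Since $2p\beta_0/\tau\le p\gamma\le\kappa/3$, the mean rate is at most $\kappa/3$. The burst has $\psi$-norm $\lesssim Ba_1$. ∎

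Capacity outside the auxiliary server is finally wasted only when a far slot is empty. Let $\mathrm{Id}(I)$ be the amount wasted during $I$.

**Lemma 9.** *We have $\|\mathrm{Id}^{\varepsilon\alpha/2}(t)\|_2\le a_4$.*

*Proof.* Suppose that $\Gamma(t-u,t)\le\kappa u+a_3/4$ for all $u\le R_2$. By Lemma 8 and (5), this fails with probability at most $2\exp(-X^4/C_\varepsilon)$.

When it holds, Lemma 2 applies to the far bank with $\varphi(u)=a_3/2+3\kappa u$. The Poisson mean is at least $w'/(12\kappa)=X^3/12$, while there are only $k\le X$ slots.

So a far slot is empty at time $t$ only on an event of probability at most $e^{-X^2}$. This event is determined by the arrivals in $[t-3R_2,t+2R_2]$. Apply Lemma 12(b) with blocks of length $5R_2$. The result follows because $\alpha\ge e^{-2X}$ and $R_2\le a_4e^{3\Lambda^5}$. ∎

Let $K(u)$ be the total backlog of the sections, the main pool and the near bank.

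**Lemma 10.** *For $\delta>0$,*
$$\Big\|\sup_{0\le u\le t}\big(K(u)-\delta(t-u)\big)\Big\|_\psi\lesssim n_1a_2\log(2+\gamma/\delta).$$

*Proof.* The sections and the near bank hold at most $2a_1+2n_1a_2$. By the balance property, the main pool's backlog at time $u$ is at most
$$\sup_{u'\le u}\big(\bar A_w(u',u)-\gamma(u-u')+\Gamma_1(u',u)\big)+2ka_0+CMa_1/\varepsilon .$$
Here $\Gamma_1$ is the bound on the sections' leak from Lemma 8.

Let $u$ lie in a block of length $\tau$ ending at $t_e$. Write $\bar A_w(u',u)=\bar A_w(u',t_e)-\bar A_w(u,t_e)$. Throughout the block, the backlog is then at most
$$\sup_{u'\le t_e}\big(\bar A_w(u',t_e)-\tfrac\gamma2(t_e-u')\big)+\sup_{u\le t_e}\big(-\bar A_w(u,t_e)-\gamma(t_e-u)\big)+\Gamma_1^{\gamma/2}(t_e)+3\beta .$$
By Lemma 11 and (6), this has $\psi$-norm $\lesssim\beta$. Each earlier block gains a further discount $\delta\tau=\delta\beta/\gamma$. A union bound over blocks gives $\psi$-norm $\lesssim\beta\log(2+\gamma/\delta)$. Finally, $\beta\le n_1a_2$. ∎

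#### A.7.3. Counting jobs

**Banks.** By Lemma 5, the sections hold at most $2k$ jobs on average. By Lemma 2(a), the near bank holds at most $18n_1$, using (7). The far bank holds at most $2(k+1)\le4k$, using Lemma 8.

**Main pool.** Rejected section jobs contribute $\lesssim X^{0.95}$. For classes above $h$ we have $\chi\le\varepsilon y$. By Lemma 7(b), they contribute at most
$$(1+C\varepsilon)\sum_J\lambda_J\frac{V(y)}{2yy'}+C_\varepsilon m\Lambda^5 .\tag{8}$$
For classes in $(w,h]$ we have $y-\chi\ge\gamma$. Lemma 7(b) and (6) give $\mathbb ET\lesssim Br_J/w$, so they contribute $\lesssim B$.

**Rejected near jobs.** The auxiliary server's input above any near label is at most a Poisson stream of load at most $w/2$, and $\sigma\ge0.9w$. Use Lemma 3 with $d=d'=0.4w$, $V\le wr_J$ and $Z=0$. It gives $\mathbb ET\lesssim r_J/w$, so these jobs contribute $\lesssim1$.

**Gap jobs and rejected far jobs.** The sections, the main pool and the near bank have total capacity $k-\sigma-k\kappa$. Let $w'/2\le y\le w/2$. By conservation of work, the auxiliary server's input above $y$ during $I=(u,u']$ is at most
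$$(\sigma-y+k\kappa)|I|+\bar A_y(I)+\Gamma(I)+K(u).$$
An added gap or far job affects neither $\Gamma$ nor $K$. Apply Lemmas 8 and 10 at drift $\kappa$, and note that $(k+2)\kappa\le\varepsilon y$. Lemma 3 then applies with
$$d=(1-\varepsilon)y,\qquad d'=(1-\varepsilon)y',\qquad\|Z\|_2\lesssim n_1a_2\Lambda\lesssim\Lambda^3Br_J.$$
Since $\sum_J(y'-y)/y'\le\log(w/w')=6\Lambda$, these classes contribute at most
$$(1+C\varepsilon)\sum_J\lambda_J\frac{V(y)}{2yy'}+C_\varepsilon\Lambda^4B .\tag{9}$$

**Top jobs.** The dispatcher simulates a *reference queue*: a single SRPT server of speed $k-\varepsilon\alpha$, fed by all jobs and started empty. Ties go to non-top jobs. Whatever work the reference performs on top jobs, the auxiliary server repeats in the same order, at lowest priority.

For SRPT at speed $v$, Schrage and Miller (1966) give the mean response time of a job of size $x$ as
$$\frac{\lambda\mathbb E\min\{S,x\}^2}{2(v-\lambda\mathbb E[S;S\le x])(v-\lambda\mathbb E[S;S<x])}+\int_0^x\frac{du}{v-\lambda\mathbb E[S;S<u]}.$$
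At $v=k$, each factor in the denominators is at least $\alpha$. So the reference has cost $N^{\rm ref}\le(1-\varepsilon)^{-2}N^*$.

Top jobs have size at least $a_4$, and all other jobs have size at most $a_4$. Once a top job's remaining size in the reference falls below $a_4$, no other top job is served there until it finishes. This has two consequences.

First, any $x$ consecutive units of top work contain at most $1+x/a_4$ completions. Let $Y(t)$ be the auxiliary server's total backlog, including work waiting to be repeated. The number of top jobs then exceeds that in the reference by at most $1+Y(t)/a_4$.

Second, let $W(t)$ be the non-top work in the reference. During a period in which $W>0$, the reference spends at most $a_4$ units of work on top jobs. Hence
$$\mathbb EW(t)\le a_4+\frac{V(w'/2)}{2(w'/2-\varepsilon\alpha)}\le a_4(1+4B).$$

It remains to bound $Y(t)$. During $I=(u,t]$, the auxiliary server receives non-top work of at most
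$$A_{w'/2}(I)-(k-\sigma)|I|+\mathrm{Id}(I)+K(u)+2ka_4,$$
where $2ka_4$ bounds the far bank's backlog. The work that it receives to repeat is at most
$$(k-\varepsilon\alpha)|I|-A_{w'/2}(I)+W(t).$$
Add these, subtract $\sigma|I|$, and take the supremum over $u$. The arrival terms cancel, leaving
$$Y(t)\le W(t)+2ka_4+\mathrm{Id}^{\varepsilon\alpha/2}(t)+\sup_{u\le t}\big(K(u)-\tfrac{\varepsilon\alpha}2(t-u)\big).$$
By Lemma 10 and (5), the last term has mean at most $C_\varepsilon X^2a_2\le a_4$. With Lemma 9, the mean number of top jobs exceeds that in the reference by at most $2k+4B+4$.

**Total.** By Lemma 4, the sums in (8) and (9) together are at most $1+\varepsilon$ times the mean number of non-top jobs in the reference. Adding all contributions gives
$$N_D\le(1+C\varepsilon)N^{\rm ref}+8k+C_\varepsilon\Lambda^4B .$$
Since $\Lambda^4B=X/\Lambda$, Proposition 2 follows. ∎

### A.8. Proof of Proposition 3

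Take a central policy with finite cost. A job of size $S_j$, with remaining size $x_j$ and service rate $\nu_j\le1$, satisfies
$$1\ge\nu_j(1-x_j/S_j)+x_j/S_j$$
while it is present. Over a completed job's stay, the first term integrates to $S_j/2$. By the identity in (3),
$$\int_0^tN(u)\,du\ge\frac12\sum_{j\text{ completed by }t}S_j+\int_0^t\!\!\int_0^\infty W_{y(r)}(u)\,\frac{dr}{r^2}\,du.\tag{10}$$
Choose times $t\to\infty$ along which $\mathbb EN(t)$ is bounded. For every $x$, the unfinished jobs have mean total size at most $x\mathbb EN(t)+\lambda t\,\mathbb E[S;S>x]$. So the first term in (10) has mean $k\rho t/2-o(t)$ along these times.

Fix $r$, and write $y=y(r)$ and $V=V(y)\le kr$. Let $N^\infty$ and $W^\infty$ be the number of jobs and the remaining work in an infinite-server queue fed by the jobs of size at most $r$.

The difference $W_y-W^\infty$ is nonnegative, continuous, and has slope at least $N^\infty-k$. So it dominates the content $D$ of a fluid queue with input rate $N^\infty$ and capacity $k$. Thus $W_y\ge\tilde W:=W^\infty+D$.

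The process $\tilde W$ jumps with the arrivals and falls at rate $k-\iota$, where $0\le\iota\le k$. When $\iota>0$ we have $\tilde W=W^\infty\le kr$. Hence $\tilde W$ is at most $kr$ plus the workload of a speed-$k$ server with the same input. It is therefore regenerative and has finite stationary moments. Stationarity of $\tilde W$ and $\tilde W^2$ gives
$$\mathbb E\iota=y,\qquad\mathbb E\tilde W=U(y)+\mathbb E[\iota W^\infty]/y .$$

The Poisson sum $W^\infty$ has mean $V/2$ and variance at most $Vr/3$. Since its terms are nonnegative, $\mathbb Ee^{\theta(V/2-W^\infty)}\le e^{\theta^2Vr/6}$ for $\theta>0$. The probability density $\iota/y$ is at most $e^L$. By Jensen's inequality under this density,
$$\frac V2-\frac{\mathbb E[\iota W^\infty]}y\le\inf_{\theta>0}\Big(\frac L\theta+\frac{\theta Vr}6\Big)\le r\sqrt{kL}.$$
Also $\mathbb E\tilde W\ge V/2$. Therefore
$$\mathbb E\tilde W\ge V/2+U(y)-\min\{U(y),r\sqrt{kL}\}.$$
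Against $dr/r^2$, the first two terms integrate to $k\rho/2$ and $F$.

To integrate the minimum, put $y_j=2^{-j}k$. Consider the interval of $r$ on which $y_j/2<y(r)\le y_j$, and let $r_j$ be its left end. Only $j\le L/\log2$ occur. On this interval,
$$U(y(r))\le2^jr_j+\frac1{y_j}\int_{y(r)}^{y_j}s(z)\,dz .$$
By Fubini's theorem, the second term contributes at most $1/2$. The first, capped at $r\sqrt{kL}$, contributes at most $j\sqrt{kL}\log2+1$. Summing over $j$ gives at most $C\sqrt k(1+L)^{5/2}$.

Now (10) and Fatou's lemma bound the cost below by $k\rho+F-C\sqrt k(1+L)^{5/2}$. Finally, $F\ge N^*-L/2$ by Lemma 1. ∎

### A.9. Proof of the theorems and corollaries

Uniformly random dispatch with processor sharing gives
$$N_D\le k\rho/(1-\rho)=k\rho\,e^L.\tag{11}$$

*Proof of Theorem 1.* If $\rho\le1/2$, use (11). If $X<X_0(\varepsilon)$, then $L\le2X_0$, and (11) again suffices.

Otherwise, enlarge $X_0$ so that the error terms in Propositions 1 and 2 are at most $\varepsilon X$. Then
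$$N_D\le(1+C\varepsilon)N^*+Ck\le(1+C\varepsilon)N^*+2Ck\rho.$$
Rescale $\varepsilon$. The universal bound follows from (1). ∎

*Proof of Theorem 2.* Suppose that $\rho\ge\varepsilon$. We have $L\le k^{0.01}\le X^{0.01}$. For large $k$, the error terms in Propositions 1 and 3 are at most $\varepsilon^2X\le\varepsilon(k\rho+N^*)$.

Suppose instead that $\rho<\varepsilon$. Then $k\rho\le N_C\le N_D\le k\rho/(1-\varepsilon)$ by (11). Comparison with processor sharing gives $N^*\le\rho/(1-\rho)\le\varepsilon k\rho$ for large $k$. In both cases, rescale $\varepsilon$. ∎

*Proof of Corollary 1.* Case (a) is Theorem 2. In case (b), Theorem 1 forces $N^*/(k\rho)\to\infty$. Theorem 1 and (1) then give $\limsup N_D/N_C\le1+\varepsilon$ for every $\varepsilon$.

For the last claim it remains to consider $L>k^{0.01}$. We have $\alpha\,s(2\alpha)^{p-1}\le\lambda\mathbb ES^p$, and $V(2\alpha)/k$ is bounded below. So $N^*\ge b(2\alpha)/2$ is at least a constant times $e^{L(p-2)/(p-1)}$. This is of larger order than $k$, so (b) applies. ∎

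*Proof of Corollary 2.* For fixed $z>\alpha$, we have $s(z)\to S_{\max}$ as $k\to\infty$. The ratio $V(z)/(ks(z))$ is at most $1$. For bounded $S$, it tends to $\mathbb ES^2/(S_{\max}\mathbb ES)$. For unbounded $S$, it is at most $\mathbb E[S\min\{S/s(z),1\}]/\mathbb ES$, which tends to $0$. By Lemma 1,
$$\frac{N^*}k=\int_\alpha^k\frac{V(z)}{ks(z)}\,\frac{dz}{2z^2}+O\Big(\frac{\log k}k\Big).$$
Apply dominated convergence and Theorem 2. ∎

## Appendix B. Auxiliary Lemmas

**Lemma 11.** *Let $\bar A$ be a centred compound Poisson process with jumps in $[0,r]$ and variance rate at most $V$, and let $d>0$. For either sign,*
$$\mathbb P\Big(\sup_u(\pm\bar A(u)-du)>x\Big)\le\exp\Big(-\frac x{V/d+r}\Big).$$
*Also $\mathbb E\sup_u(\bar A(u)-du)\le V/(2d)$. A Poisson variable of mean $\mu$ is at most $\mu-x$ with probability at most $e^{-x^2/(2\mu)}$.*

*Proof.* Let $\theta=1/(V/d+r)$. Since $e^x-1-x\le x^2$ for $|x|\le1$, we have $\log\mathbb Ee^{\pm\theta\bar A(1)}\le\theta^2V\le\theta d$. Apply the maximal inequality to the resulting exponential supermartingale. The other statements are the Pollaczek–Khinchine formula and the Chernoff bound. ∎

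**Lemma 12.** *Cut time into blocks of length $R$, and attach a variable $Y_l\ge0$ to block $l$. Suppose that those with even index are independent, and so are those with odd index. Let $Y(I)$ be the sum of $Y_l$ over the blocks meeting $I$.*

*(a) If $\mathbb Ee^{Y_l/\beta}\le1+p$ for all $l$, where $p\le2$ and $p\beta/R\le\delta$, then $\|Y^\delta(t)\|_\psi\le C\beta$. In particular, this holds if $Y_l\le\beta$ and $\mathbb EY_l\le\delta R/2$.*

*(b) Suppose that $Y_l$ is $k$ times the integral over block $l$ of $\mathbf 1_{\mathcal E_u}$, where $\mathbb P(\mathcal E_u)\le p$ for all $u$. If $4kp\le\delta\le k$, then*
$$\|Y^\delta(t)\|_2\le Ck^2Rp^{1/4}/\delta.$$

*Proof.* (a) An interval $I$ meets at most $|I|/R+2$ blocks. So $Y^\delta(t)$ is at most $4\beta$ plus four suprema of partial sums of $Y_l-p\beta$, one for each parity and each direction from $t$. By the exponential supermartingale inequality, each supremum exceeds $x$ with probability at most $e^{-x/\beta}$. For the last claim, use $e^x\le1+2x$ on $[0,1]$.

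(b) Put $R'=Rp^{-1/4}$. Intervals of length at most $R'$ contribute at most $Y([t-R',t+R'])$. By Minkowski's inequality, this has $L^2$ norm at most $4kR'\sqrt p$.

Longer intervals contribute at most
$$\big(Y^{\delta/2}(t)-\delta R'/2\big)^+\le\frac{Y^{\delta/2}(t)^2}{2\delta R'}.$$
By (a) with $\beta=kR$, this has $L^2$ norm at most $Ck^2R^2/(\delta R')$. Add the two bounds. ∎
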